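\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Horizon rigidity and supersymmetric black holes]{Skew-torsion parallel spinors, horizon rigidity, and supersymmetric black holes}
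\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rigidity theorem for supersymmetric horizons. In six-dimensional minimal supergravity, the Lee vector field of a compact horizon with non-zero flux extends to a symmetry of the space-time to infinite order. If the solution is analytic, it extends to a Killing field that preserves the spinor. By circle reduction, every analytic rotating horizon of five-dimensional minimal supergravity has an axial symmetry commuting with the supersymmetry. We deduce that every analytic, asymptotically flat, supersymmetric black hole of this theory with a rotating horizon component belongs to the explicit multi-centred Gibbons--Hawking family. No spatial symmetry is assumed, and the supersymmetric Killing field may become null outside the horizon. As an application, we obtain a uniqueness theorem for the supersymmetric black ring.
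\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to prove that a horizon forces a supersymmetric solution of minimal supergravity to have a Killing field beyond the one supplied by its spinor, and to deduce a classification of five-dimensional black holes in which no spatial symmetry is assumed. The local form of supersymmetric solutions in five and six dimensions was found in \cite{GGHPR,GMR} by the method of bilinears. Gil-Garc\'ia and Shahbazi \cite{GS} have given this method a global formulation. In six dimensions, they show that the leaves of an integrable screen bundle are locally conformally K\"ahler, and they construct solutions whose metric is non-twisting and has a second Killing field. Most global results in the subject assume an additional symmetry of this kind, and one would like to know when it is automatic. For asymptotically flat black holes of five-dimensional minimal supergravity, the situation is the following:

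\begin{itemize}
\item Reall \cite{Reall} classified the near-horizon geometries. He also proved uniqueness of the BMPV black hole when the horizon is locally spherical and the supersymmetric Killing field is timelike outside it. This does not cover the black rings of \cite{EEMR}.

\item Breunh\"older and Lucietti \cite{BL} classified the solutions with two axial symmetries, and Katona and Lucietti \cite{KL} those with one. The latter assume that the axial Killing field preserves the spinor, and that its span with the stationary Killing field is everywhere timelike.

\item Hawking's rigidity theorem for analytic black holes and its extensions \cite{Hawking,HIW,MI,HI} do not provide such a field. They apply when the stationary Killing field fails to be null on the horizon, which never happens for the supersymmetric Killing field. Accordingly, \cite[\S 5]{KL} identifies black holes without axial symmetry as a missing part of the classification.
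\end{itemize}

We settle this problem for analytic black holes with at least one rotating horizon component. The mechanism is six-dimensional: the missing symmetry is the Lee field of a compact leaf of the screen bundle.

\subsection*{Outline and main results}

In Section \ref{sec:horizons}, we describe a solution of six-dimensional minimal supergravity near a horizon. In Section \ref{sec:modes}, we study the linearized equations on its near-horizon geometry. In Section \ref{sec:rigidity}, we prove the following rigidity theorem, in which the congruence of $K$ is allowed to twist.

\begin{thm}\label{thm:six}
Let $(M,g,H)$ be a smooth solution of six-dimensional minimal supergravity. Let $K\neq0$ be a null vector field parallel under the metric connection $\nabla^+$ with torsion $H$. Let $\Sigma$ be a compact connected spacelike four-manifold orthogonal to $K$ with $H\vert_\Sigma\neq0$, and let $\cN$ be the null hypersurface that it generates along $K$. Then, there is a vector field $\xi$ near $\Sigma$ such that:
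\begin{enumerate}
\item[\normalfont(a)] $[K,\xi]=0$, and $\xi$ is tangent to $\cN$ and projects along $K$ to a non-zero constant multiple of the Lee field of $\Sigma$.
\item[\normalfont(b)] $\cL_\xi g$ and $\cL_\xi H$ vanish to infinite order along $\cN$.
\item[\normalfont(c)] If $(M,g,H)$ and $\Sigma$ are analytic, then $\cL_\xi g=0$ and $\cL_\xi H=0$. Moreover, $\cL_\xi\eta=0$ for every $\nabla^+$-parallel chiral spinor $\eta$ with Dirac current $K^\flat$.
\end{enumerate}
\end{thm}

In Section \ref{sec:five}, we reduce this result to five dimensions. We call a supersymmetric horizon \emph{rotating} if its rotation one-form is non-zero. By \cite{Reall}, this excludes only the near-horizon geometries that are locally $\mathrm{AdS}_2\times S^3$ or flat. In particular, ring horizons are always rotating.

\begin{thm}\label{thm:five}
Near an analytic rotating horizon with compact connected cross-section, every analytic supersymmetric solution of five-dimensional minimal supergravity admits a free isometric circle action that preserves the horizon, the Maxwell field and the Killing spinor.
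\end{thm}

In Section \ref{sec:global}, we extend this action to the domain of outer communication, and we prove that the timelike span hypothesis of \cite{KL} is automatic. This gives our main result, whose global hypotheses are listed in Definition \ref{def:BH}.

\begin{thm}\label{thm:main}
Consider an analytic, asymptotically flat, supersymmetric black hole of five-dimensional minimal supergravity with at least one rotating horizon component. Then, it admits an axial Killing field that preserves the Killing spinor, and it is one of the multi-centred Gibbons--Hawking solutions of \cite{KL}. In particular, it is determined by finitely many parameters, and every horizon cross-section is diffeomorphic to $S^3$, $S^1\times S^2$ or a lens space $L(p,1)$.
\end{thm}

\begin{cor}\label{cor:ring}
Suppose that such a black hole has a connected horizon with cross-section $S^1\times S^2$, and that its supersymmetric Killing field is timelike outside the horizon. Then, it is the black ring of Elvang, Emparan, Mateos and Reall \cite{EEMR}.
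\end{cor}

Two restrictions should be kept in mind. As in Hawking's theorem, we need analyticity to pass from a formal symmetry to a true one. In addition, Theorem \ref{thm:five} is false for non-rotating horizons, see Remark \ref{rem:static}. We make no claim about solitons, or about black holes all of whose horizon components are non-rotating.\medskip

Several ingredients have antecedents. It was observed in explicit families that breaking a rotational or translational symmetry destroys the smoothness of a supersymmetric horizon \cite{HR,Candlish,JSS}, and Theorems \ref{thm:six} and \ref{thm:five} turn this observation into a general statement. Constructing a Killing field order by order in Gaussian null coordinates is the scheme of \cite{HIW,MI,HI}. The first-order transverse deformations of degenerate horizons and their gauge freedom were analyzed by Li and Lucietti \cite{LL}, see \cite{GSW} for eleven-dimensional supergravity. In vacuum, Dunajski and Lucietti \cite{DL} proved that the cross-section of a non-static degenerate horizon has a Killing field, and Huang, Li and Zhu \cite{HLZ} extend this field to analytic four-dimensional space-times. Proposition \ref{prop:harmonic} is a gauge-invariant form of the mass-shell condition of the Wess--Zumino--Witten model, compare \cite{Lee}. Finally, Proposition \ref{prop:span} has a four-dimensional counterpart due to Hirsch and Zhang \cite{HZ}, who also use the map to $\R^3$ defined by the bilinears.\medskip

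Our metrics are mostly plus. The Laplacian $\Delta$ of a Riemannian metric is non-negative, whereas $\Box=\Tr_g\nabla^g\dd$ is the wave operator. Analytic means real analytic.

\section{Supersymmetric horizons in six dimensions}\label{sec:horizons}

In this section, we write a solution in coordinates adapted to a horizon, and we obtain the curvature identities that will control its Taylor expansion.

\subsection{Minimal six-dimensional supergravity}

Let $(M,g)$ be an oriented Lorentzian six-manifold and let $H$ be a closed three-form, for instance the curvature of a curving on a bundle gerbe as in \cite[\S 9]{GS}. The field equations are:
\begin{equation}\label{eq:sugra}
\Ric^g=\tfrac12H\circ_gH,\qquad \ast_gH=\mu H,\qquad\mu\in\{\pm1\},
\end{equation}
where $(H\circ_gH)(w_1,w_2)=\langle\iota_{w_1}H,\iota_{w_2}H\rangle_g$. We consider the two metric connections:
\begin{equation*}
\nabla^\pm_{w_1}w_2=\nabla^g_{w_1}w_2\pm\tfrac12H(w_1,w_2)^\sharp,
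\end{equation*}
and we write $R^\pm(w_1,w_2,w_3,w_4)=g(R^\pm(w_1,w_2)w_3,w_4)$ for their curvatures. The following identities are standard \cite{GFS}:
\begin{equation}\label{eq:bismut}
[w_1,w_2]=\nabla^\mp_{w_1}w_2-\nabla^\pm_{w_2}w_1,\qquad R^+(w_1,w_2,w_3,w_4)=R^-(w_3,w_4,w_1,w_2),\qquad\Ric^\pm=0.
\end{equation}
The second uses $\dd H=0$ and the third uses \eqref{eq:sugra}.

A solution is \emph{supersymmetric} if it admits a non-zero spinor $\eta$ of chirality $\mu$ with $\nabla^+\eta=0$. The sign of $H$ is a convention, since $H\mapsto-H$ preserves \eqref{eq:sugra}. The Dirac current $u$ of $\eta$ is a nowhere vanishing null one-form with $\nabla^+u=0$ and $u\cdot\eta=0$, see \cite[\S 8]{GS}. Until the last step in the proof of Theorem \ref{thm:six} we use only $u$, so our results also cover the quasi-supersymmetric solutions of \cite{GS}. Setting $K=u^\sharp$, the condition $\nabla^+u=0$ is equivalent to:
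\begin{equation}\label{eq:du}
\cL_Kg=0,\qquad\dd u=\iota_KH.
\end{equation}
It implies $\cL_KH=0$ and $\nabla^-_wK=(\iota_w\dd u)^\sharp$.

\begin{definition}
A \emph{horizon section} is a compact connected spacelike four-manifold $\Sigma\subset M$ on which $u$ pulls back to zero. It \emph{carries flux} if the pull-back $H\vert_\Sigma$ is not identically zero.
\end{definition}

\subsection{Gaussian null coordinates}

Let $\Sigma$ be a horizon section, and let $\cN$ be the null hypersurface obtained by flowing it along $K$. Let $\ell$ be the null normal of $\Sigma$ with $g(\ell,K)=1$, extended along $\cN$ by the flow of $K$ and off $\cN$ as an affine geodesic field. This gives coordinates with $K=\partial_v$, $\ell=\partial_r$ and $\cN=\{r=0\}$, in which:
\begin{equation}\label{eq:gnc}
g=\dd v\otimes u+u\otimes\dd v+\gamma,\qquad u=\dd r+r\,h,\qquad H=\dd v\wedge\dd u+\dd r\wedge B+C.
\end{equation}
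Here $\gamma$, $h$, $B$ and $C$ are $r$-dependent families of metrics, one-forms, two-forms and three-forms on $\Sigma$. The expression for $H$ follows from \eqref{eq:du}. Nothing depends on $v$, so we let $v$ range over $\R$. A $K$-invariant vector field constructed on this extension restricts to a neighborhood of $\Sigma$ in $M$. We expand $\gamma=\sum r^n\gamma_n$, and similarly for the other families, and we denote by $\dd_\Sigma$ the exterior derivative on $\Sigma$.

\begin{lemma}\label{lemma:flux}
For a suitable orientation of $\Sigma$, we have:
\begin{equation}\label{eq:flux}
\partial_rC=\dd_\Sigma B,\qquad\dd_\Sigma C=0,\qquad C=\ast_\gamma\partial_r(rh)+r\,h\wedge B.
\end{equation}
Furthermore, $\dd_\Sigma h_0=0$.
\end{lemma}

\begin{proof}
The first two equations express $\dd H=0$. Substituting $\dd r=u-rh$ in \eqref{eq:gnc}, we obtain:
\begin{equation*}
H=\dd v\wedge u\wedge\partial_r(rh)+r\,\dd v\wedge\big(\dd_\Sigma h-h\wedge\partial_r(rh)\big)+u\wedge B+(C-r\,h\wedge B).
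\end{equation*}
Up to fixed signs, $\ast_g$ sends $\dd v\wedge u\wedge\alpha$ to $\ast_\gamma\alpha$ and $\dd v\wedge\beta$ to $\dd v\wedge\ast_\gamma\beta$, for $\alpha\in\Omega^1(\Sigma)$ and $\beta\in\Omega^2(\Sigma)$. Self-duality of $H$ therefore gives the third equation. It also shows that $\dd_\Sigma h-h\wedge\partial_r(rh)$ is self-dual or anti-self-dual. At $r=0$ this is the exact form $\dd_\Sigma h_0$, which vanishes by Stokes' theorem.
\end{proof}

Along $\cN$ we have $\dd u=u\wedge h_0$. In the supersymmetric case, $h_0$ is thus the Lee form of the Hermitian structure on $\Sigma$ described in \cite[\S 8]{GS}. We call $h_0^\sharp$ the \emph{Lee field} in all cases.

\subsection{The near-horizon geometry}

Let $(g^\varepsilon,H^\varepsilon)$ be the pull-back of $(g,H)$ by $(v,r)\mapsto(v/\varepsilon,\varepsilon r)$. It has the form \eqref{eq:gnc}, with families:
\begin{equation}\label{eq:scaling}
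\gamma(\varepsilon r),\qquad h(\varepsilon r),\qquad\varepsilon B(\varepsilon r),\qquad C(\varepsilon r).
\end{equation}
It is smooth at $\varepsilon=0$, where it gives a solution $(g^0,H^0)$ on $\R^2\times\Sigma$ called the \emph{near-horizon geometry}. The following result is due to Gutowski, Martelli and Reall \cite{GMR}. We include the short proof.

\begin{prop}\label{prop:nhg}
Suppose that $\Sigma$ carries flux. Then $h_0$ is parallel and non-zero. After a constant rescaling of the solution, the universal cover of $\Sigma$ is $\R\times S^3$ with $\gamma_0=\dd z^2+g_{S^3}$ and $h_0=2\,\dd z$, and:
\begin{equation}\label{eq:nhg}
g^0=2\,\dd v\,(\dd r+2r\,\dd z)+\dd z^2+g_{S^3},\qquad H^0=2\,\dd v\wedge\dd r\wedge\dd z+2\,\nu_{S^3},
\end{equation}
where $g_{S^3}$ is the unit round metric and $\nu_{S^3}$ is its volume form.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:flux}, $h_0$ is harmonic and $H\vert_\Sigma=C_0=\ast h_0$. At $r=0$, the tangential components of $\Ric^{g^0}$ are $\Ric^{\gamma_0}+\nabla h_0-\frac12h_0\otimes h_0$, see \cite{KuL}. Those of $H^0\circ H^0$ are $|h_0|^2\gamma_0-2h_0\otimes h_0$. Hence:
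\begin{equation*}
\Ric^{\gamma_0}=-\nabla h_0+\tfrac12\big(|h_0|^2\gamma_0-h_0\otimes h_0\big).
\end{equation*}
It follows that $\Ric^{\gamma_0}(h_0^\sharp,h_0^\sharp)=-\frac12h_0^\sharp(|h_0|^2)$, which integrates to zero because $h_0$ is coclosed. Bochner's formula gives $\nabla h_0=0$. Normalize $|h_0|=2$. The universal cover splits off a line, and the other factor is a complete simply connected three-manifold with Einstein constant $2$.
\end{proof}

We set $\xi:=\frac12h_0^\sharp=\partial_z$, and we regard it as a vector field on space-time through the coordinates \eqref{eq:gnc}.

In the coordinates $(v,re^{2z},z)$, the first factor of \eqref{eq:nhg} is the Poincar\'e patch of $\mathrm{AdS}_3$. Thus $(g^0,H^0)$ is locally the group $\mathrm{SL}(2,\R)\times\SU(2)$ with a bi-invariant metric and its Cartan form, and both connections $\nabla^\pm$ are flat. On the universal cover $\R^3\times S^3$, there is a $\nabla^+$-parallel frame $e_a$ and a $\nabla^-$-parallel frame $\bar e_p$. They consist of Killing fields, and $[e_a,\bar e_p]=0$ by \eqref{eq:bismut}. Setting $T:=\partial_z-2r\partial_r$, we can take:
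\begin{equation}\label{eq:frames}
\begin{aligned}
e_1&=\partial_v,& e_2&=2v\partial_v+T,& e_3&=v^2\partial_v+vT-\tfrac12\partial_r,\\
\bar e_1&=e^{-2z}\partial_r,&\bar e_2&=\partial_z,&\bar e_3&=e^{2z}\big(r\partial_z-r^2\partial_r-\tfrac12\partial_v\big),
\end{aligned}
\end{equation}
completed by the two invariant frames of $S^3$. Both frames are polynomial in $(v,r)$, and:
\begin{equation}\label{eq:weights}
[\xi,e_a]=0,\qquad[\xi,\bar e_p]=c_p\,\bar e_p,\qquad c_p\in\{0,\pm2\}.
\end{equation}
The wave operator of $g^0$ is:
\begin{equation}\label{eq:box}
\Box=2\partial_v\partial_r+T^2-2T-\Delta_{S^3}.
\end{equation}

\subsection{The null second fundamental form}

For $w_1,w_2$ tangent to $\Sigma$, define:
\begin{equation*}
\chi(w_1,w_2):=g(\nabla^+_{w_1}\ell,w_2)=\tfrac12(\partial_r\gamma-B)(w_1,w_2).
\end{equation*}
Its transpose is $\chi^t(w_1,w_2)=g(\nabla^-_{w_1}\ell,w_2)$. We view $\chi$ and $\chi^t$ as one-forms in their first argument, with values in $T^*\Sigma$. We denote by $D^\pm$ the metric connections on $(\Sigma,\gamma_0)$ with torsion $\pm C_0$.

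\begin{lemma}\label{lemma:codazzi}
For any pair $(g,H)$ of the form \eqref{eq:gnc}, and $w_1,w_2,w_3$ tangent to $\Sigma$, we have:
\begin{equation}\label{eq:riccati}
R^+(\ell,w_1,\ell,w_2)=(\partial_r\chi)(w_1,w_2)-\langle\chi(w_1,\cdot),\chi(\cdot,w_2)\rangle_\gamma.
\end{equation}
At $r=0$ we also have:
\begin{equation}\label{eq:codazzi}
\begin{aligned}
R^+(w_1,w_2,\ell,w_3)&=(\dd^{D^+}\chi)(w_1,w_2)(w_3),\\
R^-(w_1,w_2,\ell,w_3)&=(\dd^{D^-}\chi^t-h_0\wedge\chi^t)(w_1,w_2)(w_3).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Any such pair satisfies \eqref{eq:du}. Take the $w_i$ independent of $v$ and $r$. Since $\nabla^+_\ell\ell=0$, we have $R^+(\ell,w_1)\ell=\nabla^+_\ell\nabla^+_{w_1}\ell$. Pair this with $w_2$ and use $\nabla^+_\ell w_2=\nabla^-_{w_2}\ell$. The vectors $\nabla^\pm_w\ell$ are orthogonal to $\ell$, so their inner products are computed by $\gamma$, and \eqref{eq:riccati} follows.

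At $r=0$, the formulas for $\nabla^\pm K$ give $g(\nabla^+_w\ell,K)=0$ and $g(\nabla^-_w\ell,K)=-\dd u(w,\ell)=h_0(w)$. Therefore:
\begin{equation}\label{eq:weingarten}
\nabla^+_w\ell=\chi(w)^\sharp,\qquad\nabla^-_w\ell=\chi^t(w)^\sharp+h_0(w)\,\ell.
\end{equation}
The connections $\nabla^\pm$ project to $D^\pm$ on $T\Sigma$. Differentiating \eqref{eq:weingarten} once more and taking the tangential part gives \eqref{eq:codazzi}.
\end{proof}

We use the freedom in the choice of section as follows, compare \cite{LL}.

\begin{lemma}\label{lemma:gauge}
Up to the flow of $K$, there is a unique section $\{v=\sigma\}$ of $\cN$ on which $\Tr_{\gamma_0}\chi$ is constant. It is analytic if the solution and $\Sigma$ are analytic.
\end{lemma}

\begin{proof}
The section $\{v=\sigma\}$ has tangent vectors $w+\dd\sigma(w)K$ and null normal $\ell_\sigma=\ell-\dd\sigma^\sharp-\frac12|\dd\sigma|^2K$. It has the same $\gamma_0$, $h_0$ and $C_0$ as $\Sigma$. Using $\nabla^+K=0$ and:
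\begin{equation*}
g(\nabla^+_K\ell_\sigma,w)=g(\nabla^-_{\ell_\sigma}K,w)=h_0(w),
\end{equation*}
we find that its second fundamental form is $\chi-D^+\dd\sigma+\dd\sigma\otimes h_0$. The trace is $\Tr\chi+(\Delta+h_0^\sharp)\sigma$. Since $h_0$ is coclosed, the adjoint of $\Delta+h_0^\sharp$ is $\Delta-h_0^\sharp$. By the maximum principle, both operators have the constants as kernel. The Fredholm alternative and analytic elliptic regularity give the result.
\end{proof}

\section{Linearized solutions on the near-horizon geometry}\label{sec:modes}

In this section, we prove that a transverse deformation of \eqref{eq:nhg} cannot oscillate along the Lee field. By a \emph{linearized solution} we mean a complex solution $(\dot g,\dot H)$, with $\dd\dot H=0$, of the linearization of \eqref{eq:sugra} at $(g^0,H^0)$. We write $\dot R^\pm$ for the corresponding variations of $R^\pm$.

\begin{prop}\label{prop:harmonic}
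For every linearized solution, the functions $\Phi_{abpq}:=\dot R^-(e_a,e_b,\bar e_p,\bar e_q)$ on $\R^3\times S^3$ satisfy $\Box\Phi_{abpq}=0$.
\end{prop}

\begin{proof}
We raise indices with the constant Gram matrices of the two frames, and we sum over repeated indices. As $\nabla^\pm$ are flat, the linearized Bianchi identities state that $\dot R^\pm$ are closed in parallel frames. By the pair symmetry in \eqref{eq:bismut}, the following two-forms are therefore closed:
\begin{equation*}
G_{ab}:=\dot R^-(e_a,e_b,\cdot,\cdot),\qquad F_{pq}:=\dot R^-(\cdot,\cdot,\bar e_p,\bar e_q).
\end{equation*}
The linearization of $\Ric^-=0$ reads $\iota_{e^a}G_{ab}=0$. Cartan's formula gives $\cL_{e^a}G_{ab}=0$. We evaluate this on $(\bar e_p,\bar e_q)$, which commute with $e^a$, and obtain:
\begin{equation}\label{eq:YM}
e^a(\Phi_{abpq})=0.
\end{equation}

Fix $p,q$ and write $F=F_{pq}$. The derivations $\cL_{\bar e_s}$ and $\nabla^+_{\bar e_s}$ coincide, because both annihilate the frame $e_a$. Since a trace can be computed in either frame, \eqref{eq:YM} gives:
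\begin{equation*}
(\iota_{\bar e^s}\cL_{\bar e_s}F)(e_b)=(\nabla^+_{\bar e_s}F)(\bar e^s,e_b)=(\nabla^+_{e^a}F)(e_a,e_b)=0.
\end{equation*}
The forms $\cL_{\bar e_s}F$ are closed, so Cartan's formula yields $\cL_{\bar e^s}\cL_{\bar e_s}F=0$. Evaluating on $(e_a,e_b)$ we get $\bar e^s\bar e_s(\Phi_{abpq})=0$. Finally, $\bar e^s\bar e_s=\Box$ on functions, since $\nabla^{g^0}_{\bar e^s}\bar e_s=\frac12H^0(\bar e^s,\bar e_s)^\sharp=0$.
\end{proof}

\begin{definition}
A \emph{mode} of order $n\geq1$ and frequency $\lambda\in\R$ is a linearized solution of the form:
\begin{equation}\label{eq:mode}
\dot g=2r^{n+1}\dd v\,\dot h+r^n\dot\gamma,\qquad\dot H=\dd v\wedge\dd(r^{n+1}\dot h)+r^{n-1}\dd r\wedge\dot B+r^n\dot C,
\end{equation}
where $\dot h,\dot\gamma,\dot B,\dot C$ are complex tensors on $\Sigma$ on which $\cL_\xi$ acts as multiplication by $i\lambda$.
\end{definition}

\begin{lemma}\label{lemma:flat}
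A mode of non-zero frequency satisfies $\dot R^\pm=0$.
\end{lemma}

\begin{proof}
The metric $g^0$, its inverse, $H^0$ and the frames \eqref{eq:frames} are polynomial in $(v,r)$. Hence, so is each $\Phi=\Phi_{abpq}$. By \eqref{eq:weights}, we have $\partial_z\Phi=(i\lambda+c_p+c_q)\Phi$. Suppose that $\Phi\neq0$, and let $v^jr^m\phi$ be a non-zero monomial of $\Phi$ with $j$ maximal, where $\phi$ is a function on $\R\times S^3$. The operator $T$ multiplies this monomial by:
\begin{equation*}
s:=i\lambda+c_p+c_q-2m.
\end{equation*}
By maximality of $j$, the term $2\partial_v\partial_r$ in \eqref{eq:box} does not contribute to the coefficient of $v^jr^m$ in $\Box\Phi$. Proposition \ref{prop:harmonic} then gives $\Delta_{S^3}\phi=s(s-2)\phi$. Thus $(s-1)^2$ is real and at least $1$, so $s$ is real. This contradicts $\lambda\neq0$. Hence $\dot R^-=0$, and $\dot R^+=0$ by \eqref{eq:bismut}.
\end{proof}

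\begin{prop}\label{prop:nomodes}
Consider a mode of order $n$ and non-zero frequency. If $n=1$, assume also that $\Tr_{\gamma_0}\dot\gamma=0$. Then, the mode vanishes.
\end{prop}

\begin{proof}
The background has $\chi=0$, and the variation of $\chi$ is $r^{n-1}\dot\chi$ with $\dot\chi=\frac12(n\dot\gamma-\dot B)$. We first show that $\dot\chi=0$. If $n\geq2$, this follows from Lemma \ref{lemma:flat} and the linearization of \eqref{eq:riccati}, which reads $(n-1)r^{n-2}\dot\chi=0$.

Let $n=1$. By Lemma \ref{lemma:flat} and \eqref{eq:codazzi}, we have:
\begin{equation}\label{eq:lincodazzi}
\dd^{D^+}\dot\chi=0,\qquad\dd^{D^-}\dot\chi^t=h_0\wedge\dot\chi^t.
\end{equation}
Since $\xi$ is parallel and $\iota_\xi C_0=0$, we have $D^\pm\xi=0$ and $D^\pm_\xi=\cL_\xi$. Set $\alpha:=\dot\chi(\xi,\cdot)$ and $\phi:=\alpha(\xi)$. Contract both equations in \eqref{eq:lincodazzi} with $\xi$, and evaluate the $T^*\Sigma$-valued result of the second one on $\xi$. Using $h_0(\xi)=2$, we obtain:
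\begin{equation*}
i\lambda\,\dot\chi=D^+\alpha,\qquad(i\lambda-2)\,\alpha=\dd\phi-\phi\,h_0.
\end{equation*}
The trace of the first equation shows that $\alpha$ is coclosed. The divergence of the second one then gives $\Delta\phi=-2i\lambda\phi$. The spectrum of $\Delta$ is real, so $\phi=0$. Hence $\alpha=0$ and $\dot\chi=0$.

In both cases, the symmetric and skew-symmetric parts of $\dot\chi$ give $\dot\gamma=0$ and $\dot B=0$. The linearization of \eqref{eq:flux} now reads $n\dot C=0$ and $\dot C=(n+1)\ast_{\gamma_0}\dot h$. Thus $\dot C=0$ and $\dot h=0$.
\end{proof}

\section{Extension of the Lee field}\label{sec:rigidity}

In this section, we deduce the six-dimensional rigidity theorem by induction on the Taylor expansion at the horizon.

\begin{proof}[Proof of Theorem \ref{thm:six}]
Replace $\Sigma$ by the section of Lemma \ref{lemma:gauge}, so that $\Tr_{\gamma_0}\gamma_1$ is constant. Extend $\xi$ using the Gaussian null coordinates of this section. Then (a) holds by construction.

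Let $\mathbb T$ be the closure of the flow of $\xi$ in the isometry group of $(\Sigma,\gamma_0)$. It is a torus, and its action on $\R^2\times\Sigma$ preserves $(g^0,H^0)$. By \eqref{eq:scaling}, the coefficient of $\varepsilon^n$ in $(g^\varepsilon,H^\varepsilon)$ has the form \eqref{eq:mode}, with tensors $(h_n,\gamma_n,B_{n-1},C_n)$. We prove by induction that it is annihilated by $\cL_\xi$. For $n=0$, this is Proposition \ref{prop:nhg}.

Let $n\geq1$, and assume the claim at all lower orders. The equations are diffeomorphism invariant, so $\cL_\xi(g^\varepsilon,H^\varepsilon)$ solves their linearization at $(g^\varepsilon,H^\varepsilon)$. By the inductive hypothesis, it is divisible by $\varepsilon^n$. Dividing and letting $\varepsilon\to0$, we find that:
\begin{equation}\label{eq:leading}
(\dot h,\dot\gamma,\dot B,\dot C):=\cL_\xi(h_n,\gamma_n,B_{n-1},C_n)
\end{equation}
defines a linearized solution of the form \eqref{eq:mode}. If $n=1$, it satisfies $\Tr_{\gamma_0}\dot\gamma=0$.

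The Fourier components of \eqref{eq:leading} under $\mathbb T$ are modes of order $n$, and they inherit the trace condition. The invariant component vanishes because \eqref{eq:leading} is a derivative along $\xi$. Every other component has non-zero frequency, because the flow of $\xi$ is dense in $\mathbb T$, and so it vanishes by Proposition \ref{prop:nomodes}. Hence \eqref{eq:leading} is zero, which proves (b).

In the analytic case, the section, the coordinates and $\xi$ are analytic. Therefore (b) gives $\cL_\xi g=0$ and $\cL_\xi H=0$. It follows that the spinorial Lie derivative $\cL_\xi\eta$ is $\nabla^+$-parallel, and it suffices to show that it vanishes on $\Sigma$.

On spinors, $\nabla^+_\xi-\cL_\xi$ is the spin lift of the skew-symmetric endomorphism $\nabla^+_\xi-\cL_\xi$ of $TM$. Along $\Sigma$, by \eqref{eq:weingarten} and $D^+_\xi=\cL_\xi$, this endomorphism is given by:
\begin{equation*}
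K\mapsto0,\qquad\ell\mapsto\chi(\xi)^\sharp,\qquad w\mapsto-\chi(\xi,w)K,\quad w\in T\Sigma.
\end{equation*}
Its spin lift is a multiple of the Clifford product $\chi(\xi)\cdot u$, which annihilates $\eta$ because $u\cdot\eta=0$. Since $\nabla^+\eta=0$, we conclude that $\cL_\xi\eta=0$.
\end{proof}

\section{Rotating horizons in five dimensions}\label{sec:five}

In this section, we prove Theorem \ref{thm:five} by lifting a neighborhood of the horizon to six dimensions. We follow the conventions of \cite{Reall,KL}.

Let $(M_5,g_5,F)$ be a solution of five-dimensional minimal supergravity with a Killing spinor $\epsilon$, and set $\cF:=\frac{2}{\sqrt3}F$. The Maxwell equation is $\dd\ast\cF+\cF\wedge\cF=0$. The bilinears of $\epsilon$ are a function $f$, a nowhere vanishing Killing field $V$, and three closed two-forms $X^i$. They satisfy \cite{GGHPR,Reall}:
\begin{gather}
g_5(V,V)=-f^2,\qquad\iota_VX^i=0,\qquad\iota_V\ast X^i=-fX^i,\label{eq:fierz1}\\
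X^i_{\alpha\gamma}\,X^j{}_\beta{}^\gamma=\delta_{ij}\big(f^2(g_5)_{\alpha\beta}+V_\alpha V_\beta\big)-f\varepsilon_{ijk}X^k_{\alpha\beta},\label{eq:fierz2}\\
\dd f=-\iota_V\cF,\qquad\dd V^\flat=-2f\cF-\iota_V\ast\cF.\label{eq:fierz3}
\end{gather}
A \emph{horizon} is a null hypersurface to which $V$ is tangent, with a compact connected spacelike cross-section $S$. In Gaussian null coordinates, we have:
\begin{equation*}
V=\partial_v,\qquad f=r\delta,\qquad V^\flat=-r^2\delta^2\,\dd v+\dd r+r\,k,
\end{equation*}
for families of functions $\delta$ and one-forms $k$ on $S$. The \emph{rotation one-form} is $k_0=k\vert_{r=0}$, and the horizon is \emph{rotating} if $k_0\not\equiv0$. We need the following facts from \cite[\S 3]{Reall}:
\begin{itemize}
\item At $r=0$, the function $\delta$ is a constant $\delta_0$, and $X^i=\dd r\wedge Z^i$ for an orthonormal coframe $Z^i$ of $S$.
\item If the horizon is rotating, then $S$ is covered by $S^3$ or by $\R\times S^2$. Otherwise, it is covered by $S^3$ or it is flat.
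\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Since $b_2(S)\leq1$, the periods of $\cF$ on a tubular neighborhood of the horizon lie in a discrete subgroup of $\R$. Hence there is an analytic principal circle bundle over this neighborhood, of suitable radius, with generator $\partial_y$ and a connection $\theta$ such that $\dd\theta=\cF$. On its total space, set:
\begin{equation*}
g=g_5+\theta\otimes\theta,\qquad H=-\theta\wedge\cF-\ast\cF,\qquad u=V^\flat+f\theta.
\end{equation*}
This is the standard lift to a supersymmetric solution of six-dimensional minimal supergravity \cite{LMO,GMR}. The spinor $\epsilon$ lifts to a $\partial_y$-invariant chiral spinor $\eta$ with Dirac current $u$, and \eqref{eq:fierz3} becomes \eqref{eq:du}.

The preimage $\Sigma$ of $S$ is a horizon section. Along the horizon we have $\dd u=\dd r\wedge(k_0+\delta_0\theta)$, and thus:
\begin{equation*}
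h_0=k_0+\delta_0\,\theta\neq0.
\end{equation*}
By Lemma \ref{lemma:flux}, $\Sigma$ carries flux, and Theorem \ref{thm:six} applies. The uniqueness in Lemma \ref{lemma:gauge} shows that the normalized section is invariant under $\partial_y$. It is therefore the preimage of a cross-section, which we again call $S$, and $[\xi,\partial_y]=0$. Consequently, $\xi$ preserves $\theta$ and projects to a Killing field $W$ of $g_5$ that preserves $F$ and $\epsilon$. This field is tangent to $S$, where it is a non-zero multiple of $k_0^\sharp$.

The closure of the flow of $W$ on $S$ is a non-trivial torus of isometries. It preserves the coframe $Z^i$, so it acts freely. If it had dimension at least two, then $S$ would be a principal $T^2$-bundle over a circle, that is, a three-torus. This is incompatible with the universal cover of $S$. Hence $W$ generates a free circle action on $S$. In the Gaussian null coordinates of $S$, the field $W$ is tangent to $S$ and independent of $v$ and $r$, so it generates a free circle action near the horizon.
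\end{proof}

\begin{remark}\label{rem:static}
For a non-rotating horizon, $\xi$ is proportional to $\partial_y$, and Theorem \ref{thm:five} fails. Let $P$ be a harmonic quadratic form on $\R^4$ with four distinct eigenvalues. Consider the static supersymmetric solution:
\begin{equation*}
g_5=-f^2\dd t^2+f^{-1}g_{\R^4},\qquad F=\tfrac{\sqrt3}{2}\,\dd f\wedge\dd t,\qquad f^{-1}=|x|^{-2}+P.
\end{equation*}
Set $r=|x|^2$. The function $U:=r/f=1+r^2P\vert_{S^3}$ is analytic on $\R\times S^3$. Let $v=t+\Theta$, where $\Theta+1/(2r)$ is analytic and $\partial_r\Theta=U^{3/2}/(2r^2)$. Writing $\vartheta=\dd v-\dd_{S^3}\Theta$, we have:
\begin{equation*}
g_5=-f^2\vartheta^2+U^{-1/2}\,\vartheta\,\dd r+U\,g_{S^3}.
\end{equation*}
Both $g_5$ and $F$ are analytic across $r=0$. A Killing field that preserves $\epsilon$ induces a Euclidean Killing field preserving $f$, so it is a multiple of $V$. These examples are local, and are not asymptotically flat. See \cite{CR} for the role of the multipoles in the regularity of static horizons.
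\end{remark}

\section{Asymptotically flat black holes}\label{sec:global}

In this section, we prove Theorem \ref{thm:main}. Our global hypotheses are those of \cite[Assumption 1]{KL}, together with analyticity and decay of one more derivative.

\begin{definition}\label{def:BH}
An \emph{analytic asymptotically flat supersymmetric black hole} is a supersymmetric solution $(M_5,g_5,F,\epsilon)$, with domain of outer communication $\cD$ and event horizon $\cH$, such that:
\begin{itemize}
\item $V$ is complete and $\cD$ is globally hyperbolic.
\item $\cD$ has an end $\R\times(\R^4\setminus B^4)$ on which $V=\partial_t$. There, $g_5$ differs from the Minkowski metric by terms whose derivatives of order $j\leq2$ are $O(R^{-\tau-j})$, where $R$ is the Euclidean radius and $\tau>0$.
\item Each component of $\cH$ has a compact spacelike cross-section. A Cauchy surface of $\cD$ is the union of a compact set, the asymptotically flat end, and finitely many cylindrical ends, one for each component of $\cH$.
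\item $g_5$ and $F$ are analytic on a neighborhood of $\cD\cup\cH$, and the cross-sections are analytic.
\end{itemize}
\end{definition}

As explained in \cite[\S 2.1]{KL}, $\cD$ is simply connected by topological censorship, and the components of $\cH$ are horizons in the sense of Section \ref{sec:five}. The space $\overline Q$ of orbits of $V$ in $\cD\cup\cH$ is a four-manifold whose boundary consists of the cross-sections, and which is compact outside the asymptotically flat end. We will apply the following classification theorem.

\begin{thm}[Katona--Lucietti {\cite[Thms.\ 1 and 3]{KL}}]\label{thm:KL}
Suppose that a black hole as above admits a spacelike Killing field $W$ such that:
\begin{enumerate}
\item[\normalfont(i)] $W$ generates a circle action and preserves $F$ and $\epsilon$.
\item[\normalfont(ii)] At each point of $\cD$, some linear combination of $V$ and $W$ is timelike.
\end{enumerate}
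Then, the solution has a Gibbons--Hawking base, that is:
\begin{equation*}
g_5=-f^2(\dd t+\omega)^2+f^{-1}\big(\mathsf H^{-1}(\dd\psi+\mathsf A)^2+\mathsf H\,\dd x^i\dd x^i\big),\qquad f=\frac{\mathsf H}{\mathsf K^2+\mathsf H\mathsf L},
\end{equation*}
where $\mathsf K^2+\mathsf H\mathsf L>0$, and $\mathsf A$, $\omega$ and $F$ are determined by four harmonic functions $\mathsf H,\mathsf K,\mathsf L,\mathsf M$ on $\R^3$. Each of these is a constant plus a finite sum of simple poles, with parameters subject to explicit equations and inequalities. The centres correspond to the fixed points of $W$ and to the components of $\cH$. The residues $n_j$ of $\mathsf H$ are integers with sum $1$. A fixed point has $n_j=\pm1$. A horizon has cross-section $S^1\times S^2$ if $n_j=0$, and $L(|n_j|,1)$ otherwise.
\end{thm}

From now on, we fix a black hole as in Definition \ref{def:BH} with a rotating horizon component, and we verify (i) and (ii).

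\subsection{The global circle action}

\begin{prop}\label{prop:global}
The field $W$ of Theorem \ref{thm:five} extends to $\cD\cup\cH$, where it generates a circle action preserving $g_5$, $F$ and $\epsilon$. On $\cD$, it is spacelike wherever it is non-zero.
\end{prop}

\begin{proof}
Adding collars across the components of $\cH$ to $\cD$ gives a simply connected analytic manifold. By Nomizu's theorem \cite{Nomizu,Chrusciel}, $W$ extends to a Killing field on it. By analyticity, the extension preserves $F$ and $\epsilon$, and hence also $f$, $V$ and $X^i$.

The field $W$ is tangent to every component of $\cH$. Indeed, $f$ is analytic and not identically zero, so near such a component $f=r^m\tilde f$ with $m\geq1$ and $\tilde f\vert_{r=0}\not\equiv0$. Then $W(f)=0$ forces $W(r)=0$ at $r=0$.

In the asymptotically flat end, the curvature is $O(R^{-2-\tau})$. Integrating the Killing transport equations along radial lines gives $W=O(R)$. The projection of $W$ to $\overline Q$ is thus tangent to the boundary and grows at most linearly, so it is complete. Since $[V,W]=0$ and $V$ is complete, $W$ is complete as well.

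The flow of $W$ at its period near the rotating horizon is an isometry that equals the identity on an open set. Hence it is the identity, and $W$ generates an effective circle action. Finally, $g_5(W,W)$ is constant along the closed orbits, and $\cD$ contains no closed causal curves.
\end{proof}

\begin{lemma}\label{lemma:free}
The group $\R\times\U(1)$ generated by $V$ and $W$ acts freely and properly on the complement of the zeros of $W$ in $\cD\cup\cH$. These zeros form finitely many orbits of $V$, and $f\neq0$ on each of them.
\end{lemma}

\begin{proof}
The flow of $V$ is free and proper, so every isotropy group is a closed subgroup of $\U(1)$. It acts faithfully on the tangent space, preserving $V$ and the $X^i$.

At a point where $f=0$, equations \eqref{eq:fierz1} and \eqref{eq:fierz2} give:
\begin{equation}\label{eq:nullX}
X^i=V^\flat\wedge L^i,
\end{equation}
where the $L^i$ define an orthonormal coframe of $V^\perp/\R V$. The stabilizer of $V$ and the $X^i$ then consists of null rotations, and it has no non-trivial compact subgroups. The isotropy is therefore trivial.

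At a point where $f\neq0$, the stabilizer is $\SU(2)$, acting freely on $V^\perp\setminus\{0\}$. If $W\neq0$, the isotropy group fixes the non-zero component of $W$ orthogonal to $V$, so it is trivial. If $W=0$, the point is an isolated fixed point in $\overline Q$. There are no fixed points far out in the end, by the asymptotic form of $W$ recalled below, so there are finitely many.
\end{proof}

\subsection{The timelike span condition}

The one-forms $\iota_WX^i$ are closed. Thus there is an analytic map $x\colon\cD\cup\cH\to\R^3$ with $\dd x^i=\iota_WX^i$, which is invariant under $V$ and $W$. By \eqref{eq:fierz2}, we have:
\begin{equation}\label{eq:conformal}
g_5^{-1}(\dd x^i,\dd x^j)=N\delta^{ij},\qquad N:=f^2g_5(W,W)+g_5(V,W)^2\geq0.
\end{equation}
Note that $-N$ is the Gram determinant of $V$ and $W$. The map $x$ is constant on each component of $\cH$, since $X^i=\dd r\wedge Z^i$ there.

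We also use \cite[Lemma 5]{KL}, whose proof relies on (i) but not on (ii). It states that, at infinity, $W$ is asymptotic to a generator of the Hopf action on $\R^4$. Moreover, $x$ and $\dd x$ agree with the quadratic Hopf map $\R^4\to\R^3$ and its differential up to relative errors that tend to zero.

Let $Y$ be the quotient of $\cD\setminus\{W=0\}$ by $\R\times\U(1)$. It is a connected analytic three-manifold. We denote again by $x\colon Y\to\R^3$ the induced map. Let $E\subset\R^3$ be the finite set of values taken by $x$ on $\cH$ and on the zeros of $W$.

\begin{lemma}\label{lemma:degree}
Every regular value of $x\colon Y\to\R^3$ outside $E$ has exactly one preimage.
\end{lemma}

\begin{proof}
The three-form $\nu=\iota_W\iota_V\nu_{g_5}$ descends to a volume form on $Y$, and it has squared norm $N$. Write $\dd x^1\wedge\dd x^2\wedge\dd x^3=J\nu$. By \eqref{eq:conformal}, we have $J^2N=N^3$. The functions $J$ and $N$ are analytic and $N\not\equiv0$, so either $J\equiv N$ or $J\equiv-N$. Hence the Jacobian of $x$ does not change sign.

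The map $x$ is proper on $\overline Q$. Thus $x\colon Y\to\R^3$ is proper over the connected set $\R^3\setminus E$, and all its regular values there have the same number of preimages. A large value is attained only far out in the end. There, after rescaling, $x$ is $C^1$-close to the Hopf map, which is a submersion with connected circle fibers. The corresponding fiber in $\overline Q$ is therefore a single circle, that is, a single orbit of $W$.
\end{proof}

\begin{prop}\label{prop:span}
The function $N$ is positive on $Y$. Consequently, condition {\normalfont(ii)} of Theorem \ref{thm:KL} holds.
\end{prop}

\begin{proof}
Suppose that $N(p)=0$ for some $p\in Y$. Then $f$ and $g_5(V,W)$ vanish at $p$, and \eqref{eq:nullX} gives $\dd x^i=-L^i(W)V^\flat$. Since $W$ is spacelike, $\dd x$ has rank one at $p$. After a rigid motion of $\R^3$, we can assume that $x(p)=0$, $\dd x^1_p=\dd x^2_p=0$ and $\dd x^3_p\neq0$.

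The inverse metric induces an analytic symmetric form $q$ on $T^*Y$. At $p$, it is positive semi-definite with kernel spanned by $\dd x^3$. Choose analytic coordinates $(t^1,t^2,s)$ centred at $p$, with $s=x^3$, such that the matrix $q^{\alpha\beta}=q(\dd t^\alpha,\dd t^\beta)$ is the identity at $p$. Write $\zeta=(x^1,x^2)$ and:
\begin{equation*}
\dd\zeta=A\,\dd t+b\,\dd s,\qquad A(p)=0,\qquad b(p)=0.
\end{equation*}
Applying \eqref{eq:conformal} to $A\,\dd t=\dd\zeta-b\,\dd x^3$, we obtain:
\begin{equation}\label{eq:almostconformal}
A\,(q^{\alpha\beta})\,A^t=N\,(\mathrm{Id}+b\,b^t).
\end{equation}

We claim that $\zeta(\cdot,0)$ vanishes identically near $t=0$. Otherwise, let $P$ be its leading homogeneous Taylor polynomial, of degree $m\geq2$. By \eqref{eq:almostconformal}, the trace-free part of $AA^t$ is $o(|A|^2)$ at $p$. Hence $\dd P$ is everywhere conformal or zero. In complex notation, this means that $P$ is a non-zero multiple of $(t^1\pm it^2)^m$. On a small circle around $t=0$, the map $\zeta(\cdot,s)$ then has winding number $\pm m$ about every point close to $0$, for all small $s$. Every regular value of $x$ close to $0$ has therefore at least $m$ preimages. This contradicts Lemma \ref{lemma:degree} and Sard's theorem, and proves the claim.

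Near $p$, the fiber $x^{-1}(0)$ is thus the surface $\{s=0\}$, and $N$ vanishes on it by \eqref{eq:almostconformal}. The same argument applies at every point of the fiber where $N=0$. It follows that:
\begin{equation*}
\mathcal Z:=\{x=0,\ f=0,\ g_5(V,W)=0\}\subset\cD
\end{equation*}
is a non-empty, closed, embedded hypersurface, which avoids the zeros of $W$ by Lemma \ref{lemma:free}. Its conormal is $V^\flat$, so it is null.

Since $\cD$ is simply connected, a component $\mathcal Z_0$ of $\mathcal Z$ separates it into two parts. Future-directed timelike curves cross $\mathcal Z_0$ transversally, and always in the same direction. The far asymptotic region, on which $f\neq0$, lies in one of the two parts. By definition of $\cD$, any point of the other part lies on a future-directed timelike curve that starts and ends in this region. Such a curve crosses $\mathcal Z_0$ in both directions, which is a contradiction.

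Hence $N>0$ wherever $W\neq0$, and there $V$ and $W$ span a timelike plane. At the zeros of $W$, the field $V$ is timelike by Lemma \ref{lemma:free}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:global} and \ref{prop:span} give conditions (i) and (ii), so Theorem \ref{thm:KL} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
A horizon with cross-section $S^1\times S^2$ is rotating, so Theorem \ref{thm:main} applies. Since $V$ is timelike on $\cD$, we have $f>0$ and therefore $\mathsf H>0$. All residues $n_j$ are thus non-negative. The horizon has residue $0$, each fixed point has residue $1$, and the residues add up to $1$. Hence there are exactly two centres, namely the horizon and one fixed point. This two-centred solution is the black ring of \cite{EEMR}, see \cite{GG,BL}.
\end{proof}

\begin{thebibliography}{99}

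\bibitem{BL} V. Breunh\"older and J. Lucietti, \emph{Moduli space of supersymmetric solitons and black holes in five dimensions}, Commun. Math. Phys. \textbf{365} (2019), 471--513.

\bibitem{Candlish} G. N. Candlish, \emph{On the smoothness of the multi-BMPV black hole spacetime}, arXiv:0904.3885.

\bibitem{CR} G. N. Candlish and H. S. Reall, \emph{On the smoothness of static multi-black hole solutions of higher-dimensional Einstein--Maxwell theory}, Class. Quantum Grav. \textbf{24} (2007), 6025.

\bibitem{Chrusciel} P. T. Chru\'sciel, \emph{On rigidity of analytic black holes}, Commun. Math. Phys. \textbf{189} (1997), 1--7.

\bibitem{DL} M. Dunajski and J. Lucietti, \emph{Intrinsic rigidity of extremal horizons}, arXiv:2306.17512.

\bibitem{EEMR} H. Elvang, R. Emparan, D. Mateos, and H. S. Reall, \emph{A supersymmetric black ring}, Phys. Rev. Lett. \textbf{93} (2004), 211302.

\bibitem{GFS} M. Garcia-Fernandez and J. Streets, \emph{Generalized Ricci flow}, American Mathematical Society, 2021.

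\bibitem{GG} J. P. Gauntlett and J. B. Gutowski, \emph{Concentric black rings}, Phys. Rev. D \textbf{71} (2005), 025013.

\bibitem{GGHPR} J. P. Gauntlett, J. B. Gutowski, C. M. Hull, S. Pakis, and H. S. Reall, \emph{All supersymmetric solutions of minimal supergravity in five dimensions}, Class. Quantum Grav. \textbf{20} (2003), 4587--4634.

\bibitem{GS} A. Gil-Garc\'ia and C. S. Shahbazi, \emph{Complex spinorial forms, Brinkmann four-manifolds, and self-dual bundle gerbes}, arXiv:2605.22798.

\bibitem{GMR} J. B. Gutowski, D. Martelli, and H. S. Reall, \emph{All supersymmetric solutions of minimal supergravity in six dimensions}, Class. Quantum Grav. \textbf{20} (2003), 5049--5078.

\bibitem{GSW} J. Gutowski, C. Saelim, and M. Wolf, \emph{Classification of Killing horizons in $D=11$ supergravity}, arXiv:2606.27843.

\bibitem{Hawking} S. W. Hawking, \emph{Black holes in general relativity}, Commun. Math. Phys. \textbf{25} (1972), 152--166.

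\bibitem{HZ} S. Hirsch and Y. Zhang, \emph{Classification of maximally charged black holes}, arXiv:2608.24843.

\bibitem{HI} S. Hollands and A. Ishibashi, \emph{On the `stationary implies axisymmetric' theorem for extremal black holes in higher dimensions}, Commun. Math. Phys. \textbf{291} (2009), 443--471.

\bibitem{HIW} S. Hollands, A. Ishibashi, and R. M. Wald, \emph{A higher dimensional stationary rotating black hole must be axisymmetric}, Commun. Math. Phys. \textbf{271} (2007), 699--722.

\bibitem{HR} G. T. Horowitz and H. S. Reall, \emph{How hairy can a black ring be?}, arXiv:hep-th/0411268.

\bibitem{HLZ} Y. Huang, J. Li, and X.-P. Zhu, \emph{Nonexistence of multiple black holes in stationary analytic vacuum spacetimes}, arXiv:2611.03766.

\bibitem{JSS} D. P. Jatkar, A. Sen, and Y. K. Srivastava, \emph{Black hole hair removal: non-linear analysis}, arXiv:0907.0593.

\bibitem{KL} D. Katona and J. Lucietti, \emph{Supersymmetric black holes with a single axial symmetry in five dimensions}, Commun. Math. Phys. \textbf{399} (2023), 1151--1201, arXiv:2206.11782.

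\bibitem{KuL} H. K. Kunduri and J. Lucietti, \emph{Classification of near-horizon geometries of extremal black holes}, Living Rev. Relativ. \textbf{16} (2013), 8.

\bibitem{Lee} K.-H. Lee, \emph{The stability of generalized Ricci solitons}, J. Geom. Anal. \textbf{33} (2023), 273.

\bibitem{LL} C. Li and J. Lucietti, \emph{Transverse deformations of extreme horizons}, arXiv:1509.03469.

\bibitem{LMO} E. Lozano-Tellechea, P. Meessen, and T. Ort\'in, \emph{On $d=4,5,6$ vacua with 8 supercharges}, Class. Quantum Grav. \textbf{19} (2002), 5921--5934.

\bibitem{MI} V. Moncrief and J. Isenberg, \emph{Symmetries of higher dimensional black holes}, Class. Quantum Grav. \textbf{25} (2008), 195015.

\bibitem{Nomizu} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem{Reall} H. S. Reall, \emph{Higher dimensional black holes and supersymmetry}, Phys. Rev. D \textbf{68} (2003), 024024; revised version at arXiv:hep-th/0211290.

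\end{thebibliography}

\end{document}
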